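# On the topological classification of real elliptic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all topological types of real parts of real elliptic surfaces, for every value of $\chi(\mathcal O)$, every genus of the base and every set of multiple fibres. No section is assumed. All types are produced from two plane cubics by an explicit combinatorial rule (Theorem 6). As applications, we list the 17 or 22 types of real Dolgachev surfaces (Theorem 7), prove sharp bounds for the Betti numbers over a rational base (Theorem 8), and find restrictions modulo 4 on the genera of individual components (Theorem 9).

---

This paper gives the topological classification of real elliptic surfaces.

The general problem is to decide which manifolds are real parts of varieties in a given complex family. See [Si] and [Ma] for accounts of it.

As in [N], $T_k$ is the closed orientable surface with $\chi=2-2k$, and $U_k$ is the closed non-orientable surface with $\chi=1-k$.

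The problem has been solved for rational, ruled, abelian and K3 surfaces (see [Si], [Ma]) and for hyperelliptic surfaces [CF]. For Enriques surfaces the solution was begun by Nikulin [N] and completed by Degtyarev and Kharlamov [DK]. The two remaining classes, elliptic surfaces and surfaces of general type, were set aside in [N] as too hard.

For elliptic surfaces the following was known. Silhol [Si] described the real singular fibres of fibrations with a section. Over $\mathbb P^1$, bounds for the Betti numbers are proved in [AM], and Bihan and Mangolte [BM] classified the real parts of surfaces with a real section. Orevkov [O] introduced real dessins d'enfants and used them to glue trigonal curves from cubics. Degtyarev, Itenberg and Kharlamov [DIK] treated surfaces with non-constant $j$-invariant and no multiple fibres. They computed the real Tate–Shafarevich group, reduced the deformation classification to dessins, and carried it out for $M$- and $(M-1)$-surfaces. We take from [O] and [DIK] the ideas of pulling back a graph by $j$ and of building curves from cubics. The term "necklace" is Salepci's [Sa].

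We explain the method and prove the necessary statements first. The classification and its consequences are collected at the end.

A *real elliptic surface* is a compact complex surface $X$ with a relatively minimal elliptic fibration $f:X\to B$ and with antiholomorphic involutions $\sigma$ of $X$ and $B$ commuting with $f$. In Kodaira dimension 1 the fibration is unique, so every real structure on a minimal surface is of this kind. The *type* of $X$ is
$$(d,g;\,m_1,\dots,m_n),$$
where $d=\chi(\mathcal O_X)$, $g$ is the genus of $B$, and $m_i\Phi_i$ are the multiple fibres. For $d>0$ the type determines the complex deformation class [FM, Ch. I].

The Jacobian $J$ of $X$ has a real Weierstrass equation
$$y^2=x^3-3px+2q,\qquad p\in H^0(L^4),\quad q\in H^0(L^6),\quad \deg L=d. \tag{1}$$
Put $\Delta=p^3-q^2$ and $j=p^3/\Delta$. Since $K_B$ is orientable over $B(\mathbb R)$, the canonical bundle formula gives
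$$w_1(X(\mathbb R))=f^*w_1(L)+\sum_{m_i\text{ even}}[\Phi_i(\mathbb R)]. \tag{2}$$
We call the value $\varepsilon\in\mathbb Z/2$ of $w_1(L)$ on a circle of $B(\mathbb R)$ its *twist*. The twists add up to $d$ modulo 2.

Call $X$ *nodal* if all its singular fibres have type $I_1$ or ${}_mI_0$. Then $\Delta$ has simple zeros. Denote a real zero by $\times$ if $q>0$ there (the branches of the fibre are real), and by $\circ$ if $q<0$. Give the label 2 to the arcs where $\Delta>0$ and the label 1 to those where $\Delta<0$. The label is the number of circles in the real fibre of $J$.

A *necklace* is a circle with finitely many *nodes* $\times$, $\circ$, whose arcs are labelled alternately 1 and 2. A necklace without nodes has a single label. Thus $B(\mathbb R)$ is a system of necklaces, and our problem splits into three:

(A) To find all systems of necklaces for given $d$ and $g$.

(B) To find all real parts lying over a given system.

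(C) To reduce arbitrary surfaces to nodal ones.

## The problem (A)

A *word* is an unoriented circle carrying finitely many letters $a,b,c$, with the gaps between them labelled 1 or 2. The label changes at each $a$, equals 2 on both sides of each $b$, and equals 1 on both sides of each $c$.

To get the *code* of a necklace, write $a$ at each node. On each arc joining a $\times$ to a $\circ$, write $b$ if its label is 2 and $c$ if its label is 1. The code determines the necklace up to exchanging $\times$ with $\circ$. The two *cubic words* are
$$W_1=ba^2\,ba^2\,ba^2,\qquad W_2=ba^4\,b\,aca. \tag{3}$$

We use two operations on systems of words. A *splice* cuts the system at two points lying in gaps with equal labels, and reconnects the four ends in either of the two other ways. A *cancellation* erases two adjacent equal letters and the gap between them.

**Definition.** Let $d\ge1$. A non-empty system of necklaces is *$(d,g)$-admissible* if its code can be obtained by the steps (A1)–(A3) and satisfies (A4).

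- **(A1)** Take $2d$ cubic words and join them into one word by $2d-1$ splices.
- **(A2)** Make at most $g$ further splices.
- **(A3)** Make any number of cancellations.
- **(A4)** If the code has $6d$ letters $b$, then every necklace without nodes has label 1.

A non-empty system is *$(0,g)$-admissible* if it consists of at most $g+1$ necklaces, all without nodes.

A splice made after a cancellation can also be made before it, so the order of (A2) and (A3) does not matter.

Say that a word has *cost* $k$ if it is obtained by joining $k$ cubic words with $k-1$ splices and cancelling. By splicing one more cubic word next to a letter $b$, we can make at cost 1 any of the substitutions
$$b\to a^2ba^2ba^2,\qquad b\to a^4\,b\,aca,\qquad b\to aca\,b\,a^4,\qquad b\to a^4. \tag{4}$$
At cost 1 we can also insert $b$ or $aca$ into any gap of label 2, because $W_1$ cancels to $b$ and $W_2$ cancels to $aca$. This gives the following words:
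$$\begin{array}{ll}
\text{cost }1:\ ba^2,\ ba^4,\ b^2aca; &\quad \text{cost }2:\ b^2a^8,\ baca^7;\\
\text{cost }3:\ ba^{14}; &\quad \text{cost }2d:\ a^{10d-2}.
\end{array} \tag{5}$$
For the last two, start from $ba^4$. The first and last substitutions in (4) together add ten letters $a$ and leave one $b$, which can finally be replaced by $a^4$.

In particular, every system of at most $g+1$ necklaces without nodes is $(d,g)$-admissible. Indeed, $a^{10d-2}$ cancels to an empty word of either label, and a splice inside a gap splits off another empty word.

**Theorem 1.** *A non-empty system of necklaces comes from a real fibration (1) with simple zeros of $\Delta$, over a curve of genus $g$, if and only if it is $(d,g)$-admissible. The twists can be prescribed arbitrarily, subject to $\sum\varepsilon\equiv d \pmod 2$. Unless $d=g=0$, the bundle $L$ can be taken non-trivial.*

Call a non-constant real meromorphic function $j$ on $B$ *regular* if
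$$\operatorname{div}j=3Z_0-Z_\infty,\qquad \operatorname{div}(j-1)=2Z_1-Z_\infty$$
with reduced divisors $Z_0,Z_1,Z_\infty$. Put $M=\mathcal O(Z_1-Z_0)$. Then $M^2$ and $M^3$ have real sections $p,q$ with divisors $Z_0,Z_1$. After multiplying both by a real constant, we have $j=p^3/(p^3-q^2)$.

A regular function makes $B(\mathbb R)$ a system of words. The label is 2 where $j>1$ and 1 where $j<1$. The poles are the letters $a$, and the points with $j=1$ are the letters $b$ and $c$.

We shall change regular functions by cutting and pasting. This is allowed by Riemann's existence theorem: an equivariant branched covering of the sphere is a real meromorphic function for the induced complex structure. In particular, if $j$ is a polynomial in a coordinate on a small disc, we may replace it there by a nearby polynomial.

Put $Y=[0,1]\cup i\mathbb R\cup\{\infty\}$. Part (i) of the next lemma extends the collapsing of ovals in [BM].

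**Lemma 2.** *Let $w$ be the system of words of a regular function on a connected curve of genus $g$.*

*(i) Every system obtained from $w$ by cancellations belongs to a regular function of the same degree on a curve of genus $g$.*

*(ii) Suppose that $w$ is a code, that it contains letters, and that $l$ of its words are empty. Then its non-empty words form the system of a regular function of the same degree, on a curve of genus $g-l$, with no critical values in $Y\setminus\{0,1\}$.*

*Proof.* Trivialize $M$ along an arc of $B(\mathbb R)$. The pair $(p,q)$ maps the arc to the circle $(\mathbb R^2\setminus0)/\mathbb R_+$, where $\mathbb R_+$ acts with weights $2,3$. Let $\theta$ be a lift of this map to $\mathbb R$. The circle has six special points, where $j=\infty,0,1,0,\infty,1$. We name them $a,o,c,o,a,b$. The function $\theta$ is analytic and crosses the special levels transversally. Away from the special points, $j$ is a local coordinate on the circle.

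Let $I$ be a closed arc such that $\theta$ has the same non-special value at both ends and is not smaller inside. Cut $B$ along $I$. On each of the two banks, identify $x$ with $y$ whenever
$$\theta(x)=\theta(y)=\min_{[x,y]}\theta .$$
Each bank is glued onto a finite tree. So we obtain a closed surface of the same genus, to which $\sigma$ and $j$ descend.

With finitely many exceptions, none at a special level, the points of a bank are identified in pairs at which $\theta$ runs in opposite directions. The two half-neighbourhoods therefore fit together, and $j$ has the same multiplicity at the new point as at the old ones. Hence the new $j$ is regular and has the same degree. Its real curve is the old one with $I$ contracted. We call this *zipping* $I$. The same construction applies to $-\theta$.

(i) Write also the letter $o$ at the real zeros of $j$. Two adjacent equal letters of this longer word are crossings of the same level, and we remove them by zipping a slightly larger arc. Between two adjacent equal letters of $w$ there is an even number of letters $o$, which we remove first.

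(ii) On the circle of an empty word, $\theta$ is single-valued. Zip the whole circle, starting from a minimum. This closes a hole of $B/\sigma$ and lowers the genus by one. Next remove all pairs $oo$. The part of $B(\mathbb R)$ where $0<j<1$ now consists of arcs joining an $o$ to a $c$.

Orient such an arc so that $\theta$ is larger at its end. Zip the closures of the finitely many intervals where $\theta(x)>\min_{y\ge x}\theta(y)$. Then $j$ is monotone on the arc. At a remaining critical point, $j=j_0\pm u^k$ with $k$ odd, and we replace $u^k$ by $u^k+\delta u$ with small $\delta>0$. All critical points over $Y\setminus\{0,1\}$ are now non-real, and we move their values off $Y$ in conjugate pairs. ∎

*Proof of Theorem 1: necessity.* If there are no nodes, use Harnack's inequality. Otherwise $j$ has degree $12d>0$. Near a multiple zero of $p$ or $q$ we have $j=\pm u^{3k}$ or $j=1\pm u^{2k}$. Replacing $u^k$ by a nearby polynomial with simple roots makes $j$ regular without changing the necklaces. Its words reduce to the code by cancelling pairs $bb$ and $cc$.

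On an arc of label 2 joining a $\times$ to a $\circ$, the function $j$ takes every value in $(1,\infty)$ at least twice. If there are $6d$ such arcs, it takes these values nowhere else. This proves (A4).

Each empty word can be restored by one splice. By Lemma 2 we may therefore assume that the words of $j$ are the code, that none is empty, and that $Y\setminus\{0,1\}$ contains no critical values.

Let $F=B/\sigma$, so that $\chi(F)=1-g$. Let $G\subset F$ be the image of $j^{-1}(Y)$. Write $a$ on its edges over the imaginary axis and $b$ on its edges over $[0,1]$. Give a face the label 2 if $\operatorname{Re}j>0$ on it, and the label 1 otherwise. Non-real points with $j=1,\infty$ have valency 2, and we do not count them as vertices. Each letter $a$ or $b$ on $\partial F$ is the end of one edge with the same name.

A non-real zero of $j$ is a vertex around which we read $W_1$. The real zeros occur in pairs, as the ends of arcs $oco$. Eight edges leave such an arc, and they read $aba^2\,a^2ba$. Push the arc into the interior of $F$, contract it to a vertex, and join this vertex to the letter $c$ by a new edge $c$. Around this vertex we read $W_2$.

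Since $j$ has $4d$ zeros, the graph $G$ now has $2d$ vertices. Every edge has a vertex at one end at least, because it covers an arc of $Y$ starting at $0$.

We next argue as in van Kampen's lemma. Add auxiliary arcs joining vertices, with interiors disjoint from $G$ and from each other. First take, for each gap of $\partial F$, an arc running along this gap and the two edges that bound it. Then add arcs until all faces not adjacent to $\partial F$ are discs.

The faces and edges adjacent to $\partial F$ form a collar, and its complement is a cell complex with $2d$ vertices. Collapse the 2-cells of this complex one by one, starting from the collar. We get a graph $\Gamma$ with $2d$ vertices such that $F\setminus\Gamma$ is a collar of $\partial F$. Replace each edge of $\Gamma$ that lies in $G$ by a parallel copy.

A thin neighbourhood $F_0$ of $\Gamma$ consists of $2d$ discs and $2d-\chi(F)=2d-1+g$ bands. Each band lies in one face of $G$, so it joins gaps with equal labels. Taking a spanning tree of $\Gamma$ first, we see that the words on $\partial F_0$ arise by (A1) and (A2).

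In the collar between $\partial F_0$ and $\partial F$, the graph $G$ consists of disjoint arcs, and none has both ends on $\partial F$. The arcs with both ends on $\partial F_0$ give successive cancellations. What remains is the code on $\partial F$.

*Sufficiency.* Let $d\ge1$. The words $W_1$ and $W_2$ belong to the regular functions of degree 6 on $\mathbb P^1$ given by
$$(p,q)=(t^2+1,\ 2t^3-6t),\qquad (p,q)=(t^2-1,\ \tfrac9{10}t^3-t).$$
In the first case, in homogeneous coordinates $(\cos\varphi,\sin\varphi)$, we have $p=1$ and $q=2\cos3\varphi$. In the second, $\Delta$ is a cubic in $t^2$ with signs $-,+,-,+$ at $t^2=0,\frac{10}9,2,\infty$.

Let $x\ne y$ be non-critical points with $j(x)=j(y)=\lambda\ne0,1,\infty$. A *surgery* replaces small discs around them by the annulus $z^2=(j-\lambda)^2+\delta$, with $\delta$ small. It lowers $\chi(B)$ by 2. We use it in three ways.

- If $x$ and $y$ are real, the two signs of $\delta$ give the two splices.
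- If $\lambda\notin\mathbb R$, we make the conjugate surgery as well and call the pair a *tube*. The words do not change.
- If $y=\sigma(x)$, the involution is $z\mapsto-\bar z$. Then $\delta<0$ creates an empty word, and $\delta>0$ does not change the words.

Record the splices (A1), (A2) by a connected surface made of $2d$ discs and at most $2d-1+g$ bands. Cut each disc into sectors along the radii leading to its letters. The surface falls into connected pieces. Let such a piece have $\nu$ sectors and $\mu$ bands. Let $k$ of its boundary circles contain radii, and let $l$ contain none. The latter are empty words. Computing the Euler characteristic of the piece gives
$$\nu-\mu\le2-k-l. \tag{6}$$

Suppose a boundary circle passes through the apexes of the sectors $s_1,\dots,s_i$ in this order. The gaps on it can also be obtained by starting from the gap of $s_1$ and splicing in the gaps of $s_2,\dots,s_i$ one at a time.

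These splices can be made by surgery. Every gap of a cubic word ends at a pole, so $j$ takes on it all values of the appropriate sign with $|j|>\lambda_0$, for some fixed $\lambda_0$. We operate at such values. Then every new gap also contains such values, and we always splice it with an untouched gap.

Join the resulting $k$ groups of gaps by $k-1$ tubes, and reserve $l$ surgeries for the empty words. By (6), the number of surgeries for this piece is
$$(\nu-k)+2(k-1)+l\le\mu .$$
Doing this for all pieces gives a connected curve. Make the cancellations by Lemma 2(i).

Now create the reserved empty words. For label 1 we need a non-real point where $j$ is real and negative, and such points exist near any zero of $j$. For label 2 we need a non-real point where $j>1$. By (A4), some point with $j=1$ is non-real or is a letter $c$, and the required points exist near it. The genus is now at most $g$, and surgeries of the third kind with $\delta>0$ raise it to $g$.

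It remains to find $L$. Each code has an even number of letters $b,c$ in total, so $M$ is orientable over each circle. Smooth line bundles with a real structure on $B$ are classified by the degree and the twists, subject only to the parity condition [BHH]. So there is such a bundle $L$ of degree $d$, with the required twists, and an equivariant isomorphism $L^2\cong M$.

We can change the sign of this isomorphism along any one circle. To do so, multiply it by $-e^{\pi iy}$, where $y\in[-1,1]$ is a normal coordinate. Thus we can prescribe which nodes are $\times$. Local square roots of holomorphic frames of $M$ make $L$ holomorphic, and we get (1).

If $d=0$, take a curve with the required number of circles and a smooth $L$ of degree 0 with the required twists. As above, $L^4$ has an invariant nowhere vanishing section $p$ with prescribed signs on the circles. Declare $p$ holomorphic and put $q=0$. If $L$ is trivial and $g>0$, multiply it by an element of order 2 in the identity component of $\operatorname{Pic}^0(B)(\mathbb R)$. ∎

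## The problem (B)

Given a type and a system of necklaces, we build closed surfaces by the following rule.

- **(B1)** Choose twists with $\sum\varepsilon\equiv d\pmod2$. Discard the odd $m_i$ and any number of pairs of equal even $m_i$. For each remaining multiplicity put a *mark* on one of the necklaces, at distinct points other than the nodes.
- **(B2)** The nodes and marks divide the necklaces into intervals. Draw one *strand* over each interval of label 1. Over each interval of label 2 draw two strands or none, with two required next to a $\times$. Over a necklace with neither nodes nor marks, two strands may form one cycle or two.
- **(B3)** At a node $\times$ the three strands meet in a vertex $\times$. At a node $\circ$ with three strands, either one of the two strands on the side of label 2 ends in a vertex $\circ$, and the other continues across the node. If there is only one strand, it ends in a vertex $\circ$.
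- **(B4)** No strand crosses a mark. On each side of it, a single strand stops at a *Möbius end*, and two strands are joined by a *fold*. If $m\equiv2\pmod4$ and the other side has no strands, two strands may instead both stop at Möbius ends.
- **(B5)** Each component of the resulting graph gives a closed connected surface with $\chi=\#\circ-\#\times$. It is non-orientable exactly when the component has a Möbius end, or has a cycle for which
$$(\text{number of folds})+\varepsilon\cdot(\text{degree over the necklace})$$
is odd.

**Theorem 3.** *Let $J$ be a real fibration (1) with simple zeros of $\Delta$ and $B(\mathbb R)\neq\emptyset$. The real parts of nodal surfaces with Jacobian $J$ and multiplicities $m_i$ are exactly the surfaces given by (B1)–(B5) for the necklaces and twists of $J$. If $L$ is non-trivial, each of them is realized by a projective surface.*

*Proof.* A smooth real fibre of $X$ is a torsor under the fibre of $J$. Its real part is the same as that of $J$ or is empty, and it can be empty only for label 2. The node of a real fibre $I_1$ is a non-degenerate critical point of $f$ on $X(\mathbb R)$. It is a saddle when the smooth part of the fibre is a torsor under the split torus, that is, at $\times$. At $\circ$ it is an extremum. Contracting the components of the real fibres therefore gives a graph as in (B2) and (B3).

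Non-real multiple fibres occur in conjugate pairs. Near a real fibre ${}_mI_0$ over $t=0$ we have $X=\widetilde X/\langle\rho\rangle$, where $\widetilde X$ is a smooth fibration over a disc with coordinate $u$, and $t=u^m$. The map $\rho$ multiplies $u$ by $e^{2\pi i/m}$ and acts on the central fibre $E$ as translation by a point $P$ of order $m$.

Lift $\sigma$ so that it sends $u$ to $\bar u$, and write it on $E$ as $x\mapsto\bar x+h$. Since $\sigma^2=1$ and $\sigma\rho\sigma=\rho^{-1}$, both $h$ and $P$ lie in $E^-=\{x:\bar x=-x\}$.

For odd $m$, all the reflections $\rho^k\sigma$ are conjugate. Then $X(\mathbb R)\cong\operatorname{Fix}\sigma$ is a product near the fibre.

For even $m$, the real part near the fibre is the disjoint union of the quotients of $\operatorname{Fix}\sigma$ and $\operatorname{Fix}\rho\sigma$ by $\rho^{m/2}$. They lie over $t\ge0$ and $t\le0$. A circle preserved by the translation $\frac m2P$ gives a Möbius band. Two circles exchanged by it give an annulus, which is a fold. The cores of these bands and annuli form the real part of the fibre.

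For label 1 we get a Möbius band on each side. Here $E^-$ is a circle, so $P$ exists for every $m$.

For label 2 write $E=\mathbb C/(\mathbb Z+i\tau\mathbb Z)$. Then $E^-=\{\operatorname{Re}x\in\frac12\mathbb Z\}$, and $x\mapsto\bar x+h$ has fixed points if and only if $\operatorname{Re}h\in\mathbb Z$. So exactly one side is empty if and only if $\operatorname{Re}P\notin\mathbb Z$. The circles are preserved if and only if $\frac m2P=\frac12$, which forces $\operatorname{Re}P\notin\mathbb Z$ and $m\equiv2\pmod4$. This proves (B4). All cases occur, with $h=0$ or $\frac12$ and
$$P=\frac{i\tau}m\ \ (\text{any } m),\qquad P=\frac12+\frac{i\tau}m\ \ (m\text{ even}),\qquad P=\frac12+\frac{2i\tau}m\ \ (m\equiv2 \bmod 4). \tag{7}$$
Finally, (B5) follows from Morse theory and (2).

Conversely, take a graph as in (B1)–(B4), and place the odd multiplicities at further real points. Cover each circle of $B(\mathbb R)$ by a cyclic chain of small invariant discs, with no nodes or multiple fibres in the overlaps.

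Over each disc the required real part is given by one of three local models. The first is $J$. The second is $J$ with $\sigma$ composed with translation by the 2-torsion section $\frac12$. This section lies on the identity component and extends across a node $\circ$. The third is the quotient $\widetilde X/\langle\rho\rangle$ above, where $\widetilde X$ is a base change of $J$ and $P,h$ are torsion sections.

Over an overlap, a real torsor under $J$ is determined by whether it has real points, so adjacent models can be glued. Where there are two strands, translation by the real section $i\tau/2$ exchanges them. Hence the strands can be matched as prescribed.

We have constructed $X$ over a thin neighbourhood of $B(\mathbb R)$. The complement of $B(\mathbb R)$ in this neighbourhood consists of conjugate pairs of annuli. Over an annulus every holomorphic torsor under $J$ is trivial. Choose trivializations in conjugate pairs and use them to glue in $J$ over $B\setminus B(\mathbb R)$. Conjugate pairs of logarithmic transformations give the non-real multiple fibres.

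It remains to make $X$ projective. The sheaf $\mathcal J$ of sections of $J$ fits into an exact sequence
$$0\to\Lambda\to L^{-1}\to\mathcal J\to0 .$$
If $L$ is non-trivial, then $H^2(B,\Lambda)$ is finite and $H^1(B,\Lambda)\otimes\mathbb Q$ has dense image in $H^1(B,L^{-1})$; see [Ko] and [FM, Ch. I].

Multiply all gluing translations by an integer $N$ divisible by the $m_i$. We get a fibration $X_N$ without multiple fibres, with an invariant class $\xi\in H^1(B,\mathcal J)$, and a meromorphic map $X\to X_N$ of finite degree. After replacing $N$ by a multiple, $\xi$ comes from an invariant class $v\in H^1(B,L^{-1})$.

Choose a small invariant $\eta$ such that $v+N\eta$ lies in the dense image above. Reglue $X$ by the exponential of a small invariant cocycle representing $\eta$. This preserves the topology of $X(\mathbb R)$ and makes $\xi$ torsion. Replacing $N$ by a multiple again, we get $X_N=J$. So $X$ is Moishezon, and hence projective. ∎

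## The problem (C)

The next statement is a real version of a theorem of Moishezon [Mo]. For surfaces without multiple fibres, compare [DIK].

**Theorem 4.** *If $j$ is not constant, then $X$ has a small real deformation which is nodal and has the same type.*

*Proof.* We first deform $X$ over a small disc $D$ around a real point. At a non-real point we argue in the same way without $\sigma$, and treat the conjugate disc symmetrically.

Consider a fibre ${}_mI_k$ with $m\geq 2$ and $k\ge1$. After the base change $t=u^m$ and normalization, we get a fibration $\widetilde X\to\widetilde D$ with central fibre $I_{mk}$. The dihedral group $\langle\rho,\sigma\rangle$ acts on it, and $\langle\rho\rangle$ acts freely. An invariant finite set of sections makes $\widetilde X$ a family of stable pointed curves. This family is induced by an equivariant map $\kappa:\widetilde D\to V$ to the base of the universal deformation of the central fibre. We may assume that the action on $V$ is linearized.

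The loci in $V$ where the individual nodes persist are transversal smooth hypersurfaces, freely permuted by $\langle\rho\rangle$. Take a vector tangent to all of them but one, and sum its $\rho$-orbit. This shows that $V^\rho$ is tangent to none of them. So the real form $V^{\rho,\sigma}$ contains a vector $v$ tangent to none of them. The maps $\kappa+\delta v$ give an equivariant deformation with smooth central fibre. Its quotient has the multiple fibre ${}_mI_0$.

Now consider a non-multiple fibre. A local section and its conjugate form a real divisor of relative degree 2. Contract the fibre components disjoint from it. The resulting surface has rational double points and a reduced central fibre. The divisor presents it as a double covering
$$y^2=\phi(x,t),$$
where $\phi$ is a real quartic in $x$. Choose $x$ so that the leading coefficient does not vanish.

The module $\mathbb C\{t\}[x]/(\phi)$ is generated by $1,x,x^2,x^3$. Hence the family
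$$\phi+\sum_{k\le3,\ l\le N}\delta_{kl}x^kt^l$$
is, for large $N$, versal for all the singular points at once. Its general member has a discriminant with simple zeros, and so has only fibres $I_0$ and $I_1$.

By Artin's theorem [Ar], which holds over $\mathbb R$, the minimal resolution extends to a simultaneous resolution of a versal family of rational double points, after a finite surjective base change from a smooth germ. The real points of this germ lie in no proper analytic subset. So there are arbitrarily small real deformations of $X|_D$ that are nodal.

In both cases we have to glue the deformed piece $X_\delta$ back. Choose an invariant annulus $A$ near $\partial D$ on which $j\neq0,1,\infty$ and $dj\ne0$. There is a real holomorphic embedding $\psi:A\to D$, close to the identity, with $j_\delta\circ\psi=j$. The identity isomorphism of the Jacobians at $\delta=0$ continues uniquely to a real isomorphism over $\psi$.

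Trivialize the torsors over $A$ holomorphically in $\delta$. The real structures become $x\mapsto\sigma(x)+h_\delta$, and $h_\delta-h_0=\exp(w)$ for a small anti-invariant section $w$ of $L^{-1}$. Translation by $\exp(w/2)$ identifies them. So we have a real gluing close to the identity.

Apply this first to the multiple fibres, and then to the other singular fibres. ∎

For constant $j$ this gluing is not available, and we argue directly.

**Theorem 5.** *If $j$ is constant and $B(\mathbb R)\ne\emptyset$, then $X(\mathbb R)$ is obtained by (B1)–(B5) from a $(d,g)$-admissible system.*

*Proof.* If $d=0$, the surface is nodal. Let $d>0$. Apart from fibres ${}_mI_0$, each singular fibre $\Phi$ is a simply connected configuration of $\chi(\Phi)-1\le9$ rational curves. Its real part is empty or connected. In the second case $\chi(\Phi(\mathbb R))=1-k$, where $k$ is the number of components containing a real circle.

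The part of $X(\mathbb R)$ near $\Phi$ retracts onto $\Phi(\mathbb R)$, and it is orientable by (2). If it is non-empty, let $\gamma$ be its genus, and replace the point $f(\Phi)$ by $2\gamma$ nodes $\times$. On each side add a node $\times$, no node, or a node $\circ$, according as the real fibre on that side has two circles, one or none. At most one $\circ$ is added. If $\Phi(\mathbb R)$ is empty, add no nodes.

By the proof of Theorem 3, the resulting system gives $X(\mathbb R)$ under (B1)–(B5). It has at most $g+1$ necklaces. We check that it is admissible, assuming as we may that it has nodes.

Let $j<1$. Then all smooth real fibres have one circle, so all nodes are $\times$. Their number is even and at most
$$\sum(\chi(\Phi)-2)\le\tfrac45\cdot12d<10d .$$
So the code is obtained from $a^{10d-2}$ by cancellations and at most $g$ splices.

Let $j\ge1$. Then $\Phi$ has type $III$, $I_0^*$ or $III^*$. Put $v=\chi(\Phi)/3$, so that $v=1,2,3$ respectively and $\sum v=4d$. If a component of multiplicity one contains a real circle, there is a real local section, and no $\circ$ is added. The action of $\sigma$ on the dual graph leaves the following cases.

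- For $III$, we have $k=0$ or $2$, and there is one node.
- For $I_0^*$ with $k=1$ or $3$, there are at most two nodes. For $k=5$ we get $\times^4$. In that case the 2-torsion is real, so both adjacent arcs have label 2.
- For $III^*$ with $k=2$, there are at most three nodes. For $k=8$ we get $\times^7$.

Thus the necklaces consist of single nodes of weight 1, groups $\times^4$ of weight 2, and groups $\times^7$ of weight 3. The total weight is at most $4d$. Cut the necklaces at the arcs of label 2 between these items. Each piece is $\times^4$ or a pair of items of odd weight. Up to reversal, its code $u$ is
$$a^2,\ a^4,\ aca\quad(\text{weight }2);\qquad a^8,\ aca^7\quad(\text{weight }4);\qquad a^{14}\quad(\text{weight }6).$$
By (5), for each $\alpha\in\{0,1\}$ there is a $\beta\in\{0,1\}$ such that $b^\alpha ub^\beta$ has cost equal to half the weight.

Write the codes of all necklaces with nodes one after another, as a single word $u_1b^{e_1}\cdots u_rb^{e_r}$. Splice the words $b^{\alpha_i}u_ib^{\beta_i}$ in this order, taking $\alpha_1=0$ and $\alpha_{i+1}\equiv\beta_i+e_i\pmod 2$. For each of the $2d$ cubics not yet used, insert one $b$ after the last of these words.

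Both this word and the required one have an even number of letters $b,c$ in total. So the last exponent also has the right parity, and the required word has cost $2d$. At most $g$ splices separate the necklaces and create those without nodes. Condition (A4) holds because $r\le2d$. ∎

We can now state the classification.

**Theorem 6.** *A closed surface is the real part of a real elliptic surface of type $(d,g;m_1,\dots,m_n)$ if and only if it is obtained by (B1)–(B5) from a $(d,g)$-admissible system of necklaces. Unless $d=g=0$, each such surface is the real part of a projective real elliptic surface of this type.*

*Proof.* Combine Theorems 1, 3, 4 and 5. If $B(\mathbb R)$ is empty, so is $X(\mathbb R)$. The empty surface is also obtained from a necklace of label 2 without nodes or strands. ∎

We apply this to $g=0$ and $d\ge1$. There is one necklace, and its twist is $d \bmod 2$. Denote an arc of label 2 by $S$ if both its ends are $\circ$, and by $H$ if both are $\times$. Let $s$ and $h$ be the numbers of these arcs.

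If there are nodes, $J(\mathbb R)$ consists of $s$ spheres and one component with $\chi=-2h$. By [BM, Theorem 1.1], we then have $s\le s_0$ and $h\le h_0$ for one of the pairs
$$(s_0,h_0)=\begin{cases}(d-1+4\lambda,\ 5d-1-4\lambda),&0\le\lambda\le d,\\ (d+4\lambda,\ 5d-4-4\lambda),&0\le\lambda\le d-1.\end{cases} \tag{8}$$

In the absence of marks, call an arc $S$ *broken* if it has no strands, or if different strands end at its two nodes.

**Theorem 7.** *Let $m_1,m_2$ be coprime. If both are odd, the real parts of the Dolgachev surfaces of type $(1,0;m_1,m_2)$ are exactly the following 17 surfaces:*
$$\emptyset;\quad T_1;\quad 2U_1;\quad U_3,\ U_5,\ U_7,\ U_9;\quad U_3\amalg T_0;$$
$$kT_0\ \ (1\le k\le4);\qquad U_1\amalg kT_0\ \ (0\le k\le4).$$
*If one multiplicity is even, they are exactly these and the following 5 surfaces:*
$$U_2\amalg U_0;\qquad 2U_0\amalg kT_0\ \ (0\le k\le3).$$

*Proof.* By Theorem 6 we may omit the odd multiplicities. A surface with $d=1$, $g=0$ and at most one multiple fibre is rational, with $K^2=0$. By Comessatti's classification (see [Si], [Ma]), its real part is one of the 22 listed. Without marks, each component of the graph has an even number of vertices $\times,\circ$, since these are its vertices of odd valency. This excludes the last five surfaces.

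The necklaces $S^k$ and $H^k$ for $k\le4$, and $SH$, are admissible: their codes are $a^{2k}$ and $(aca)^2$.

- With no broken arc they give $U_1\amalg kT_0$, $U_{2k+1}$ and $U_3\amalg T_0$, with or without a mark on an arc of label 1.
- With one arc $S$ left without strands they give $kT_0$ and $T_1$, with or without a mark on that arc.
- Moving this mark to an arc of label 1 gives the last five surfaces. Moving it to the arc $H$ of $SH$ gives $2U_1$.

A necklace of label 2 without nodes gives $\emptyset$, and without a mark it also gives $2U_1$. ∎

**Theorem 8.** *Let $g=0$ and $d\ge1$, and let $e$ be the number of even multiplicities. Then*
$$\dim H_0(X(\mathbb R);\mathbb Z/2)\le5d-1+\max(e,1),$$
$$\dim H_1(X(\mathbb R);\mathbb Z/2)\le10d-2+2\max(e,1).$$
*Each bound is attained for every type.*

For $e\le1$, and in particular for all simply connected $X$, the second bound is the Ragsdale–Viro inequality $\dim H_1\le h^{1,1}(X)$. Without multiple fibres it is due to Kharlamov; see [AM].

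*Proof.* Every component of the graph that does not go round the necklace has a leftmost and a rightmost point. Each mark supplies at most two such points. So a necklace without nodes gives at most $\max(e,2)$ components, all with $\chi=0$.

If there are nodes, cut the necklace just outside each closed arc of label 2. Each piece has one strand at each end. By the same count, a piece with $e'$ marks carries at most $1+e'$ components, or $2+e'$ if it is an arc $S$. If $e'>0$, its two ends lie in different components. Gluing the pieces back, we find at most $s+\max(e,1)$ components.

Now use $\chi(X(\mathbb R))=2s-2h$ and $s,h\le5d-1$. Equality is attained by $S^{5d-1}$ and $H^{5d-1}$ respectively, with no broken arcs and with $e$ marks on arcs of label 1. ∎

**Theorem 9.** *Let $g=0$ and $d\ge3$, and let all $m_i$ be odd (there may be none).*

*(i) Either $X(\mathbb R)$ is the real part of a surface with a real section and the same $d$, as listed in [BM], or it is orientable, with at most $s_0$ components and total genus at most $h_0$ for one of the pairs (8).*

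*(ii) Every such orientable surface occurs if the genera of its components, with the largest omitted, add up to at most $d-2$.*

*(iii) Let $g_1,\dots,g_{d-1}\ge1$ and $\sum g_i=5d-1$. Then $T_{g_1}\amalg\dots\amalg T_{g_{d-1}}$ occurs exactly in the following two cases:*

- *it is $T_{4d+1}\amalg(d-2)T_1$;*
- *two of the $g_i$ are at least 7 and are $\equiv3\pmod4$, and all the others are $\equiv1\pmod4$.*

*Proof.* (i) A necklace without nodes gives $J(\mathbb R)$, $T_1$ or $\emptyset$. A necklace with nodes and no broken arc gives $J(\mathbb R)$. Otherwise the broken arcs cut the necklace into pieces. Each piece gives an orientable component whose genus is its number of arcs $H$, and each unbroken $S$ gives a sphere. So there are $s$ components, of total genus $h$.

(ii) Start from $ba^4$. Apply the second substitution of (4) $i$ times and then the third one $k$ times. Finish with $b\to a^4$ if $i+k=2d-2$. If $i+k=2d-3$, finish with $b\to a^4\to a^3ca^3$. For $\alpha+\beta=d-2$ this gives the following necklaces:
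$$\begin{array}{ll}
(i,k)=(2d-2,0): & H^{4d+1}S(HS)^{d-2};\\
(i,k)=(2\alpha+1,2\beta+1): & H^{4\alpha+5}(SH)^\alpha S^{4\beta+5}(HS)^\beta;\\
(i,k)=(2d-3,0): & H^{4d-2}S^2(HS)^{d-2};\\
(i,k)=(2\alpha+1,2\beta),\ \beta\ge1: & S^{4\alpha+5}(HS)^\alpha H^{4\beta+2}S^2(HS)^{\beta-1}H.
\end{array}$$
Add the first and third of these with $S$ and $H$ exchanged. Then every pair (8) is realized by a necklace containing $S(HS)^{d-2}$. Break arcs $S$ in this stretch so as to cut off the smaller positive genera, or break any one arc $S$ if there are none. Then cancel the superfluous arcs $S$ and $H$.

(iii) Here $s=d-1$, $h=5d-1$, and all arcs $S$ are broken. We recover the shape of the necklace from the graph $G$ in the proof of Theorem 1; compare the description of $M$-curves in [DIK].

Let $G_b$ consist of the vertices and the edges $b$. Suppose a component of $G_b$ has $\nu$ vertices $W_1$ and $z$ ends on $\partial F$. Then $\nu+z$ is even, and its first Betti number is $1+(\nu-z)/2$. Each bounded face of $G_b$ contains at least two of the $12d$ ends of edges $a$ at the vertices, and these edges do not reach $\partial F$. The number of letters $a$ on $\partial F$ is $2(s+h+\sum z)$. Hence
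$$s+h\le6d-\sum\Bigl(1+\frac{\nu+z}2\Bigr), \tag{9}$$
where the sum is over the components of $G_b$.

Suppose $\nu=z=0$ for all components. Then they are cycles of vertices $W_2$. The edges $c$ must reach $\partial F$, so all the sectors $a^4$ are inside the cycles. This gives $s+h\le2d$, whereas $s+h=6d-2$.

Therefore $G_b$ is connected, $\nu+z=2$, and (9) is an equality. Each bounded face is then bounded by a loop at a vertex $W_1$. So $G_b$ is a chain, and each of its $2d-2$ inner vertices gives $a^4$ to one side and $aca$ to the other. Each end of the chain gives $a^4$ or, up to reversal, $a^4baca$. Replacing $a^4baca=a^3(aba)ca$ by $a^4$ removes an arc joining a $\times$ to a $\circ$, and does not change the surface.

There are now $2d-2$ letters $c$, and so $d-1$ blocks of consecutive arcs $S$. Since $s=d-1$, each block is a single arc. Hence all the pieces $a^4$ consist of nodes $\times$. It follows that the maximal runs of inner vertices facing the same way have even lengths $2\beta_1,\dots,2\beta_r$, with $\sum\beta_i=d-1$.

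A run of length $2\beta$ gives $\beta-1$ tori on one side. On the other side it gives one component of genus $4\beta+1$, increased by 2 for each end of the chain that the run reaches. The cases $r=1$ and $r\ge2$ are the two cases of the statement. Conversely, every sequence of positive $\beta_i$ with sum $d-1$ is realized by (4). ∎

For example, when $d=3$, the surfaces $T_{13}\amalg T_1$ and $2T_7$ occur, but $T_9\amalg T_5$ and $T_{11}\amalg T_3$ do not. All four have the same Betti numbers. So, in contrast with [BM], the classification cannot be expressed by conditions on Betti numbers.

For $d>0$, Theorem 6 settles the problem in each complex deformation class of minimal elliptic surfaces. For $d=0$, where all components are tori or Klein bottles, it settles the problem for each type. In that case we have not separated the deformation classes of one type, nor, for $d=g=0$, the projective surfaces from the others.

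## References

[AM] M. Akriche, F. Mangolte, *Nombres de Betti des surfaces elliptiques réelles*, arXiv:math/0604131.

[Ar] M. Artin, *Algebraic construction of Brieskorn's resolutions*, J. Algebra 29 (1974), 330–348.

[BHH] I. Biswas, J. Huisman, J. Hurtubise, *The moduli space of stable vector bundles over a real algebraic curve*, Math. Ann. 347 (2010), 201–233.

[BM] F. Bihan, F. Mangolte, *Topological types of real regular jacobian elliptic surfaces*, Geom. Dedicata 127 (2007), 57–73.

[CF] F. Catanese, P. Frediani, *Real hyperelliptic surfaces and the orbifold fundamental group*, arXiv:math/0012003.

[DIK] A. Degtyarev, I. Itenberg, V. Kharlamov, *On deformation types of real elliptic surfaces*, Amer. J. Math. 130 (2008), 1561–1627.

[DK] A. Degtyarev, V. Kharlamov, *Topological classification of real Enriques surfaces*, Topology 35 (1996), 711–729.

[FM] R. Friedman, J. Morgan, *Smooth four-manifolds and complex surfaces*, Springer, 1994.

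[Ko] K. Kodaira, *On compact analytic surfaces II, III*, Ann. of Math. 77 (1963), 563–626; 78 (1963), 1–40.

[Ma] F. Mangolte, *Real algebraic varieties*, Springer, 2020.

[Mo] B. Moishezon, *Complex surfaces and connected sums of complex projective planes*, Lecture Notes in Math. 603, Springer, 1977.

[N] V. V. Nikulin, *On the topological classification of real Enriques surfaces. I*, arXiv preprint, 1993.

[O] S. Yu. Orevkov, *Riemann existence theorem and construction of real algebraic curves*, Ann. Fac. Sci. Toulouse Math. (6) 12 (2003), 517–531.

[Sa] N. Salepci, *Classification of totally real elliptic Lefschetz fibrations via necklace diagrams*, arXiv:1104.1794.

[Si] R. Silhol, *Real algebraic surfaces*, Lecture Notes in Math. 1392, Springer, 1989.
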